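\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\mob}{\mathrm{mob}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\B}{\mathcal B}
\newcommand{\Hyp}{\mathsf H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\title[Poincar\'e duality and mobile defects]{Poincar\'e Duality and the Splitting of Mobile Defects over Laurent Rings}
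\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruba and Yang defined braiding pairings between the defects of a sesquilinear form over $(\mathbb Z/n)[\mathbb Z^d]$ and proved that they are perfect when all defects have finite length. We prove a duality theorem without this hypothesis: the pairings always factor through perfect pairings of finite modules, which are described by local cohomology. For prime $n$, the duality lifts to the form itself, whose mobile part splits off after coarse-graining and stabilization. We also extend the quadratic refinement below the middle degree, and show that the resulting invariants classify Lagrangian submodules with finite defects. Thus in every dimension, a mobile Pauli stabilizer code on prime qudits, CSS or not, is equivalent under a Clifford cellular automaton to a stack of ordinary and twisted toric codes. In three dimensions, the mobile particles of an arbitrary such code, fractonic or not, can be disentangled by a finite-depth circuit, as conjectured by Dua, Kim, Cheng and Williamson.
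\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A nondegenerate sesquilinear pairing over a Laurent polynomial ring has homological defects, which record how far it is from a unimodular pairing of projective modules. Ruba and Yang \cite{RY} used the cup product on the sphere at infinity to pair defects in complementary degrees, and they constructed quadratic refinements in the middle degree. Their Poincar\'e duality theorem assumes that every defect has finite length. In this paper we determine what the duality says for an arbitrary pairing, and how much of the pairing it remembers.

Both questions come from the theory of Pauli stabilizer codes, where the finite length hypothesis excludes all fracton models. We state the results in Section~\ref{sec:results}. Their consequences for codes, and the earlier work, are discussed in Section~\ref{sec:physics}.

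\subsection{Main results}\label{sec:results}

Let $k=\mathbb Z/n\mathbb Z$ with $n\ge2$, let $\Lambda=\mathbb Z^d$ with $d\geq 1$, and give $R=k[\Lambda]$ the involution $\overline{x^\lambda}=x^{-\lambda}$. We write $\widehat R$ for the module of all formal series and $r_0$ for the constant term of $r$. An $R$-module has finite length exactly when it is finite.

A \emph{duality pair} $(M,N,\Omega)$ is a nondegenerate sesquilinear pairing $M\times N\to R$ of finitely generated modules. We abbreviate the defects of \cite{RY} to
\[
E^j(M)=\widetilde\Ext{}^j(\overline M,R),\qquad A_j(M)=\widetilde\Tor_j(\widehat R,M)\cong\Hom_k(E^j(M),k).
\]
Here $E^0(M)$ is the cokernel of $N\to M^*=\Hom_R(\overline M,R)$, and for $j>0$ these are the usual Ext and Tor modules. For $j+j'=d-1$, the cup product pairing and the edge map of \cite{RY} are
\[
\Br_j\colon A_j(M)\times A_{j'}(N)\longrightarrow\widehat R,\qquad \kappa\colon A_{j'}(N)\longrightarrow E^j(M).
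\]
If all $E^j(M)$ are finite, then $\kappa$ is bijective and $\Br_j$ is perfect \cite[Theorem~B]{RY}.

The modules $E^j(M)$ are the cohomology of a complex $\mathbb F_\Omega$ of free modules. Put $I_m=(x_1^m-1,\dots,x_d^m-1)$. We call a class \emph{mobile} if, for some $m$, it lies in the image of
\[
\Ext^j_R(R/I_m,\mathbb F_\Omega)\longrightarrow H^j(\mathbb F_\Omega)=E^j(M).
\]
The mobile classes form the image $E^j_\mob(M)$ of local cohomology with finite support.

\begin{maintheorem}\label{thm:A}
Let $(M,N,\Omega)$ be any duality pair, and let $j,j'\ge0$ with $j+j'=d-1$.
\begin{enumerate}[(a)]
\item The module $E^j_\mob(M)$ is finite and equals the image of $\kappa$. The kernel of $\kappa$ is the annihilator of $E^{j'}_\mob(N)$.
\item The left and right radicals of $\Br_j$ are the annihilators of $E^j_\mob(M)$ and $E^{j'}_\mob(N)$. Hence $\Br_j$ descends to a perfect pairing of finite modules
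\[
\Hom_k(E^j_\mob(M),k)\times\Hom_k(E^{j'}_\mob(N),k)\longrightarrow\widehat R.
\]
\item The pairing $\Br_j$ is perfect if and only if all classes in $E^j(M)$ and $E^{j'}(N)$ are mobile. All the pairings are perfect if and only if all $E^j(M)$ are finite.
\item Each quadratic refinement of \cite[Theorem~C]{RY} factors through a finite quotient on which the radical of its bilinear form has order at most two. For odd $n$, it descends to a nondegenerate form.
\end{enumerate}
\end{maintheorem}

Example~\ref{ex:radical} shows that the two modules in (c) can be finite and nonzero while $\Br_j=0$, and that order two occurs in (d).

Our second result lifts this duality from the defects to the pair. It also covers \emph{Lagrangian pairs} $(P,L)$. Here $P$ is finitely generated and free, with a unimodular $\varepsilon$-hermitian form, and $L=L^\perp$ is a submodule. For $n=2$ we require the constant term of the form to be alternating, as it is for stabilizer codes. The defects of $(P,L)$ are those of the duality pair $(P/L,L)$. We call $(P,L)$ \emph{mobile} if they are all finite.

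The \emph{trivial} duality pairs are $(F,F^*)$, and the trivial Lagrangian pairs are $(F\oplus F^*,F)$ with the hyperbolic form, where $F$ is free. \emph{Coarse-graining} restricts scalars to $R_m=k[m\Lambda]$ and discards the terms of the form whose exponents lie outside $m\Lambda$. Two pairs are \emph{equivalent} if they become isomorphic after a common coarse-graining and the addition of trivial pairs.

Let $K$ be the Koszul resolution of $k=R/I_1$. For $0\le j<d$, let $\mathcal K_j$ be the duality pair whose complex is $K[-j]$. It pairs two syzygy modules of $k$, and its defect is $k$ in degree $j$.

\begin{maintheorem}\label{thm:B}
Let $n$ be prime.
\begin{enumerate}[(a)]
\item Every duality pair is equivalent to
\[
\mathcal K_0^{\oplus t_0}\oplus\dots\oplus\mathcal K_{d-1}^{\oplus t_{d-1}}\oplus(M',N',\Omega'),\qquad t_j=\dim_kE^j_\mob(M),
\]
where all the pairings $\Br_j$ of the last summand vanish. If the defects are finite, the last summand is trivial, so the numbers $t_j$ determine the equivalence class.
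\item Every Lagrangian pair is equivalent to the orthogonal sum of a mobile Lagrangian pair and a Lagrangian pair with no nonzero mobile class.
\end{enumerate}
\end{maintheorem}

The splitting extends to squarefree $n$ by the Chinese remainder theorem. For every other $n$ and every $d\ge2$, it fails for some duality pair (Example~\ref{ex:composite}).

It remains to describe mobile Lagrangian pairs. Put $V_j=\Ext^j_R(\overline{P/L},R)$ for $j\geq1$. Poincar\'e duality identifies $V_{d-j}$ with the dual of $V_j$. For even $d$, the space $V_{d/2}$ carries a nondegenerate \emph{middle form}, transported by $\kappa$ from \cite[Theorem~C]{RY}. For odd $n$ this is the bilinear form $b^L$, which is symmetric or alternating according to the sign $\chi=\varepsilon(-1)^{d/2}$. For $n=2$ it is the quadratic form $q^L$. When $n=2$, we construct refinements
\[
s_j\colon V_j\longrightarrow\mathbb F_2,\qquad 1\le j\le d/2,
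\]
which are linear for $j<d/2$ and equal to $q^L$ for $j=d/2$.

\begin{maintheorem}\label{thm:C}
Let $n$ be prime.
\begin{enumerate}[(a)]
\item Equivalence classes of mobile Lagrangian pairs correspond bijectively to isomorphism classes of the following data:
\begin{itemize}
\item for each $1\le j<d/2$, a finite-dimensional vector space $V_j$, together with a linear functional $s_j$ if $n=2$;
\item for even $d$, a finite-dimensional vector space $V_{d/2}$ with a nondegenerate form of the type just described.
\end{itemize}
\item If $P$ is hyperbolic, then so is the middle form. In this case $(P,L)$ is equivalent to a sum of toric codes $\TC_j$ with $1\le j\le d/2$ and, if $n=2$, at most one twisted toric code $\TC_j'$ for each $j<d/2$.
\end{enumerate}
\end{maintheorem}

Here $\TC_j$ is the toric code with qudits on the $j$-cells. The code $\TC_j'$, defined in Section~\ref{sec:classification}, has the same defects and $s_j\ne0$.

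Section~\ref{sec:duality} proves Theorem~\ref{thm:A}. Section~\ref{sec:forms} shows that a homotopy summand of a complex with a form gives an actual summand of the Lagrangian pair, and deduces Theorem~\ref{thm:B}. Section~\ref{sec:quadratic} computes the forms on Koszul complexes that survive coarse-graining, which leads to Theorem~\ref{thm:C}. Appendix~\ref{app:witt} contains the argument from $L$-theory needed for its part (b).

\subsection{Motivation from physics}\label{sec:physics}

In Haah's formalism \cite{Haah13}, a translation-invariant topological Pauli stabilizer code is a Lagrangian pair with $\varepsilon=-1$ and $P$ the standard hyperbolic module. We call such a pair a \emph{code}, and disregard the phases of Pauli operators. Trivial pairs are product states, and isometries of $P$ are Clifford quantum cellular automata (QCA). Classes in $V_j$ describe excitations of dimension $j-1$.

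\begin{maincor}\label{cor:D}
Consider a code on qudits of prime dimension, and suppose that $d$ is odd or that the code is mobile. After coarse-graining and adding ancillas, a finite-depth Clifford circuit maps it to a stack of ordinary and twisted toric codes together with a code that has no nonzero mobile class. If the original code is mobile, the last factor is the image of a product state under a Clifford QCA.
\end{maincor}

For $d=3$, this extracts one toric code for each independent mobile particle, and at most one of them is twisted. Dua, Kim, Cheng and Williamson conjectured this in \cite{DKCW}. Their conjecture continues that a model with only mobile particles is a stack of toric codes. We obtain that statement up to Clifford QCA, but we do not decide when the last factor can be removed by a circuit. We also do not classify pairs when $n$ is not squarefree.

For $d=2$, the classification is due to Bomb\'in \cite{Bombin} and Haah \cite{Haah21}, and Witt-triviality of the anyon theory for all $n$ is proved in \cite{RY25}. Ruba and Yang introduced the modules $V_j$ in \cite{RY24}. There they suggested a link between braiding and local duality, and asked how far such invariants determine a code.

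In higher dimensions, He, Wang, Song and Gu \cite{HWSG} showed that mobile CSS codes on prime qudits are stacks of toric codes, extending work of Song \cite{Song} and of Li and Williamson \cite{LW}. We use the same mechanism as they do, namely that coarse-graining kills extensions between finite modules. Theorems~\ref{thm:B} and~\ref{thm:C} remove the mobility and the CSS assumptions, respectively, although \cite{HWSG} also gives explicit circuits and bounds on the coarse-graining. Yang and Yu \cite{YY} classified mobile codes up to gapped interfaces by $L$-theory. That relation is coarser than ours, since it retains only a Witt class.

The complexes with forms in Section~\ref{sec:forms} are close to the braided fusion complexes of Shirley, Wickenden, Yang, Beaudry and Hermele \cite{SWYBH}. Their excitation--detector principle, which holds for fractons, concerns the evaluation pairing between excitations and detectors. Theorem~\ref{thm:A} identifies the part of that pairing which the cup product sees.

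\section{Duality for arbitrary defects}\label{sec:duality}

\subsection{The edge map}

A \emph{complex} will mean a cochain complex of finitely generated free modules, with $Z[r]^i=Z^{i+r}$. In this section complexes may be unbounded and $n$ is arbitrary. The dual complex has terms $(Z^*)^i=(Z^{-i})^*$. Since $k$ is self-injective, the constant term of evaluation gives an isomorphism
\begin{equation}\label{eq:ev}
H^{-j}(\widehat R\otimes Z)\cong\Hom_k(H^j(Z^*),k),\qquad u\longmapsto\langle u,\cdot\,\rangle .
\end{equation}

Fix a fan $\Sigma$ as in \cite[\S2.5]{RY}. By \cite[Theorem~A]{RY}, the sequence
\[
\mathcal C\colon\quad R\longrightarrow C^0(\Sigma;\mathcal R)\longrightarrow\cdots\longrightarrow C^{d-1}(\Sigma;\mathcal R),
\]
placed in degrees $0,\dots,d$, is a flat resolution of $\widehat R[-d]$. A bounded exact sequence stays exact after tensoring with a complex of free modules. The projection $\mathcal C\to R$ therefore defines a natural $R$-linear map
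\[
\kappa\colon H^{j-d}(\widehat R\otimes Z)\cong H^j(\mathcal C\otimes Z)\longrightarrow H^j(Z).
\]
Tensoring with $C^i(\Sigma;\mathcal R)$ kills finite modules \cite[\S3]{RY}. Hence \emph{$\kappa$ is bijective if all cohomology modules of $Z$ are finite.}

Given a duality pair, choose free resolutions $F_\bullet\to M$ and $G_\bullet\to N$. The form $\Omega$ joins them to the complex
\[
Z=\mathbb F_\Omega\colon\quad\cdots\to G_1\to G_0\to F_0^*\to F_1^*\to\cdots,
\]
with $F_0^*$ in degree zero. By \cite[\S3.3]{RY},
\begin{equation}\label{eq:dictionary}
\begin{aligned}
E^j(M)&=H^j(Z),& A_j(M)&=H^{-j}(\widehat R\otimes Z^*),\\
E^j(N)&=H^{j+1}(Z^*),& A_j(N)&=H^{-j-1}(\widehat R\otimes Z).
\end{aligned}
\end{equation}
The edge map defined there is our $\kappa$ up to sign, and the same section proves that
\begin{equation}\label{eq:Br}
\Br_j(u,v)_0=\pm\langle u,\kappa v\rangle,
\end{equation}
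with a sign independent of the pair.

\subsection{Mobile classes}

Let $K_m$ be the Koszul complex over $R_m$ on $x_1^m-1,\dots,x_d^m-1$, in degrees $-d,\dots,0$. It resolves $k$ and has a basis $e_J$ indexed by subsets $J\subset\{1,\dots,d\}$. We write $e$ for the class of $e_\emptyset$. The induced complex $K^{(m)}=R\otimes_{R_m}K_m$ resolves $R/I_m$. The subdivision maps
\begin{equation}\label{eq:subdivision}
K_{mm'}\longrightarrow K_m,\qquad e_J\longmapsto\prod_{i\in J}\bigl(1+x_i^m+\dots+x_i^{m(m'-1)}\bigr)e_J,
\end{equation}
are homotopy equivalences over $R_{mm'}$, and they are compatible with composition.

\begin{defn}
A class $v\in H^j(Z)$ is \emph{mobile} if $v=f_*e$ for some $m$ and some $R_m$-linear chain map $f\colon K_m[-j]\to Z$. We write $H^j_\mob(Z)$ for the set of mobile classes.
\end{defn}

Such maps are the same as $R$-linear chain maps $K^{(m)}[-j]\to Z$, so this agrees with the definition in the introduction. If $H^i(Z)=0$ for $i<j$, the only obstruction to constructing $f$ occurs on the edges $e_{\{i\}}$. In that case $H^j_\mob(Z)$ is the largest finite submodule of $H^j(Z)$.

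\begin{prop}\label{prop:image}
The image of $\kappa$ in $H^j(Z)$ is $H^j_\mob(Z)$, and it is finite.
\end{prop}

\begin{proof}
Mobile classes lie in the image, because $\kappa$ is natural and is bijective for $K^{(m)}[-j]$.

For the converse, decompose the injective module $\widehat R$ as a direct sum of injective hulls $E(R/\mathfrak p)$, as in \cite[Appendix~B]{RY}. Suppose that $\mathfrak p$ is not maximal, and let $U\subset H^j(Z)$ be the image of $H^{j-d}(E(R/\mathfrak p)\otimes Z)$ under $\kappa$. Then $U$ is finitely generated, and $rU=U$ for every $r\notin\mathfrak p$. Every maximal ideal contains such an $r$, so $U=0$ by Nakayama's lemma.

Each element of the remaining summands generates a finite module, and so it is a periodic series. It therefore suffices to treat a class $u$ represented by a cycle in $\Pi_m\otimes Z$, where $\Pi_m\cong R/I_m$ is the module of $m\Lambda$-periodic series. The map $K^{(m)}\otimes Z\to\Pi_m\otimes Z$ is a quasi-isomorphism, so $u$ comes from a cycle $c\in K^{(m)}\otimes Z$ of degree $j-d$.

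Since $\Hom_R(K^{(m)},R)\cong K^{(m)}[-d]$, the cycle $c$ corresponds to a chain map $f\colon K^{(m)}[-j]\to Z$. Moreover $c=(1\otimes f)c_0$, where $c_0$ corresponds to the identity. Thus $u=f_*u_0$ for some $u_0\in H^{j-d}(\widehat R\otimes K^{(m)}[-j])$. We have $\kappa u_0=re$ for some $r\in R$, and so $\kappa u=(rf)_*e$ is mobile.

Finally, the image of $\kappa$ is finitely generated and each of its elements is killed by some $I_m$. Hence it is finite.
\end{proof}

\subsection{Poincar\'e duality}

\begin{prop}\label{prop:beta}
For $i+j=d$, the formula $\beta(\kappa u,w)=\langle u,w\rangle$ defines a perfect pairing
\[
\beta\colon H^i_\mob(Z)\times H^j_\mob(Z^*)\longrightarrow k.
\]
The kernel of $\kappa\colon H^{-j}(\widehat R\otimes Z)\to H^i(Z)$ is the annihilator of $H^j_\mob(Z^*)$.
\end{prop}

\begin{proof}
Suppose that $\kappa u=0$ and $w=g_*e$, with $g\colon K^{(m)}[-j]\to Z^*$. The adjoint $g^*$ maps $Z$ to a complex with finite cohomology, for which $\kappa$ is injective. Since $\kappa(g^*u)=g^*(\kappa u)=0$, we get $g^*u=0$ and $\langle u,w\rangle=0$. So $\beta$ is well defined.

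By \eqref{eq:ev}, $\beta$ is nondegenerate in $w$. This gives $|H^j_\mob(Z^*)|\le|H^i_\mob(Z)|$. Exchanging $Z$ and $Z^*$ gives the opposite inequality, so $\beta$ is perfect. The description of the kernel follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (a) follows from the two propositions and \eqref{eq:dictionary}. By sesquilinearity, $\Br_j$ has the same radicals as its constant term. By \eqref{eq:ev} and \eqref{eq:Br}, these are the annihilator of the image of $\kappa$ and the kernel of $\kappa$. This proves (b) and the first assertion of (c). If all pairings are perfect, then every $E^j(M)=E^j_\mob(M)$ is finite. The converse is \cite[Theorem~B]{RY}.

For (d), let $q$ refine $b$. The radical of $b$ has finite index by (b). On the radical, $q$ is additive and $2q(u)=b(u,u)=0$. So the zeros of $q$ in the radical form a subgroup of index at most two, and of index one if $n$ is odd. The function $q$ is constant on the cosets of this subgroup.
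\end{proof}

\begin{exmp}\label{ex:radical}
Let $n=2$ and $d=3$. Put $v_i=1+x_i$ and $P=R^3/Rv$. The matrix
\[
\begin{pmatrix}x_1&&\\&x_2&\\&&x_3\end{pmatrix}
\begin{pmatrix}0&v_3&v_2\\v_3&0&v_1\\v_2&v_1&0\end{pmatrix}
\]
defines a sesquilinear form $\theta$ on $P$ whose conjugate transpose is $\theta^\dagger=(x_1x_2x_3)^{-1}\theta$. Exactness of the Koszul complex shows that $\theta$ is unimodular, and that its only defect is $E^1(P)=\mathbb F_2$. Hence its scalar braiding satisfies $b_\theta(u,u)=1$ on the generator $u$ of $A_1(P)$.

The hermitian form $\Omega=\theta+\theta^\dagger$ is a nonzero multiple of $\theta$. It is therefore nondegenerate, and it has the same $E^1(P)$. The diagonal embeds $(P,\Omega)$ isometrically in $P\oplus P$ with the form $\theta(a,c')+\theta^\dagger(a',c)$, evaluated on $(a,a')$ and $(c,c')$. The quadratic refinement of \cite[\S4.3]{RY} is computed from values of the form on a representing cochain. It is thus preserved by this embedding and vanishes on both summands. Polarization gives $q(u)=b_\theta(u,u)=1$ for $\Omega$, whereas $b(u,u)=2q(u)=0$. So $\Br_1=0$, the finite module $E^1(P)$ has no nonzero mobile class, and $q$ is nonzero on the radical.
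\end{exmp}

All these constructions are unchanged by coarse-graining. Indeed, splitting a series according to the cosets of $m\Lambda$ shows that $\widehat R$ and the cone algebras $\mathcal R(\sigma)$ are obtained from their analogues over $R_m$ by extension of scalars. For $\mathcal R(\sigma)$ this uses Gordan's lemma: the points of $m\Lambda$ in a translate of $\sigma$ lie in finitely many $m\Lambda$-translates of $\sigma$. Thus cochains, duals and constant terms of forms are preserved, and with them $\kappa$, mobility, $\beta$ and the quadratic refinements.

\section{Forms on complexes}\label{sec:forms}

From now on $n$ is prime and complexes are bounded, except in Example~\ref{ex:composite}. The ring $R$ has finite global dimension, and finitely generated projective $R$-modules are free \cite{Swan}.

\subsection{Forms and Lagrangian pairs}

Let $\B^r(Y,Z)$ consist of the sesquilinear maps $Y\times Z\to R$ that vanish on $Y^a\times Z^b$ unless $a+b=-r$. Define
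\[
(\delta\theta)(y,z)=\theta(\partial y,z)+(-1)^{|y|}\theta(y,\partial z),\qquad
(T\theta)(z,y)=\varepsilon(-1)^{|y||z|}\,\overline{\theta(y,z)}.
\]
Then $T$ is an involution of the complex $\B(Y)=\B(Y,Y)$. We choose the signs in the differential of $Y^*$ so that $\ev\in\B^0(Y,Y^*)$ is closed. A closed $\theta\in\B^0(Y,Z)$ is then the same as a chain map $Z\to Y^*$, $z\mapsto\theta(\cdot,z)$, and we use the same letter for both.

\begin{defn}
A \emph{form} on $Y$ is a closed element $\varphi\in(1+T)\B^0(Y)$. It is \emph{Poincar\'e} if $\varphi\colon Y\to Y^*$ is a homotopy equivalence, and \emph{unimodular} if this map is an isomorphism. The group of classes of forms is
\[
W(Y)=H^0\bigl((1+T)\B(Y)\bigr).
\]
The hyperbolic complex $\Hyp(Y)$ is $Y\oplus Y^*$ with the form $(1+T)\ev$.
\end{defn}

A closed $T$-invariant element of degree zero is always a form if $n$ is odd. If $n=2$, it is a form exactly when $\varphi(y,y)_0=0$ for all $y\in Y^0$. Decomposing into blocks gives
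\begin{equation}\label{eq:blocks}
W(Y\oplus Z)=W(Y)\oplus W(Z)\oplus H^0\B(Y,Z).
\end{equation}

A Lagrangian pair $(P,L)$ and a finite free resolution $G_\bullet\to L$ determine a complex
\[
X\colon\quad\cdots\to G_1\to G_0\to P\to G_0^*\to G_1^*\to\cdots
\]
with $X^0=P$. It carries the unimodular form $\varphi$ given by $\Omega$ and evaluation, and $H^j(X)=0$ for $j\le0$. Conversely, every unimodular $(X,\varphi)$ with this vanishing property arises from the Lagrangian pair $(X^0,\partial X^{-1})$. Two resolutions of $L$ become isomorphic after adding contractible complexes. So $X$ is unique up to orthogonal summands $\Hyp(E)$ with $E$ contractible.

For $j\ge1$ we have $H^j(X)=V_j$ and $H^{-j}(\widehat R\otimes X)=\Tor_j(\widehat R,P/L)$. Identifying $X^*$ with $X$, we obtain from \cite[\S3.5]{RY} that
\begin{equation}\label{eq:bL}
\Br^L_j(u,v)_0=\pm\beta(\kappa u,\kappa v),
\end{equation}
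again with a sign independent of the pair.

\begin{lem}\label{lem:contractible}
If $E$ is contractible, then $W(E)=0$, and a unimodular form on $E$ defines a trivial Lagrangian pair. Homotopic chain maps induce the same map on $W$.
\end{lem}

\begin{proof}
By \eqref{eq:blocks}, to prove $W(E)=0$ we may assume that $E$ is an isomorphism $E^a\to E^{a+1}$. Then $\B^0(E)=0$ unless $a\in\{-1,0\}$. If $a=-1$, every closed element of $\B^0(E)$ vanishes, because it vanishes on pairs of boundaries. If $a=0$, then $\B^1(E)=0$ and $\B(E)$ is exact. So every $\theta\in\B^0(E)$ equals some $\delta h$, and $(1+T)\theta=\delta(1+T)h$.

For a unimodular form on a contractible complex, $L=\partial E^{-1}$ is a direct summand of $E^0$. Choose a complement $F$, on which the form is $(1+T)\theta$ for some $\theta\colon F\to F^*\cong L$. The graph of $-\theta$ is an isotropic complement, so the pair is trivial.

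If $f,f'\colon Y\to Z$ are homotopic, then $f'-f=ca$ for chain maps $a\colon Y\to E$ and $c\colon E\to Z$ with $E$ contractible. Thus $f$ and $f'$ are the composites of $(f,c)\colon Y\oplus E\to Z$ with two sections of the projection $Y\oplus E\to Y$. This projection induces an isomorphism on $W$ by \eqref{eq:blocks}, so the two sections induce the same map.
\end{proof}

\subsection{From homotopy summands to orthogonal summands}

The first lemma is Ranicki's instant surgery obstruction \cite[Proposition~4.3]{Ran80}, arranged so that the whole complex is retained.

\begin{lem}\label{lem:strict}
If $\varphi$ is a Poincar\'e form on $Y$, there are a complex $Y'$ with a unimodular form $\varphi'$ and a homotopy equivalence $g\colon Y\to Y'$ such that $g^*\varphi'=\varphi$.
\end{lem}

\begin{proof}
The complex $Z^i=Y^i\oplus(Y^*)^{i-1}$ with differential $D(z,\lambda)=(\partial z,\varphi z-\partial\lambda)$ is contractible. On $Z^0=Y^0\oplus(Y^1)^*$ consider the $\varepsilon$-hermitian form
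\[
h\bigl((y,\mu),(z,\lambda)\bigr)=\varphi(y,z)+\lambda(\partial y)+\varepsilon\,\overline{\mu(\partial z)},
\]
which lies in the image of $1+T$. Its adjoint is $D\colon Z^0\to Z^1\cong(Z^0)^*$, whose kernel and image are direct summands. So $h$ descends to a unimodular form on the free module $P=Z^0/DZ^{-1}$. Set
\[
Y'\colon\quad\cdots\to(Y^*)^{-2}\to(Y^*)^{-1}\to P\to Y^1\to Y^2\to\cdots,
\]
where the two middle maps are $\lambda\mapsto[0,-\lambda]$ and $[z,\lambda]\mapsto\partial z$. Let $\varphi'$ be given by $h$ on $P$ and by $(1+T)\ev$ on the other terms. It is unimodular. It is also closed: in the middle this is the identity $\lambda(\partial y)+h((y,\mu),(0,-\lambda))=0$.

Define $g$ to be the identity in positive degrees, $z\mapsto[z,0]$ in degree zero, and $\varphi$ in negative degrees. The relation $[\partial z,\varphi z]=0$ for $z\in Y^{-1}$ shows that $g$ is a chain map, and $g^*\varphi'=\varphi$ by construction. Modulo the contractible subcomplex coming from positive degrees, the mapping cone of $g$ is a shift of $\cdots\to Z^{-1}\to Z^0\to P\to0$. This is exact, so $g$ is a homotopy equivalence.
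\end{proof}

\begin{lem}\label{lem:split}
Let $(X,\varphi)$ and $(Y,\psi)$ be unimodular, and let $f\colon Y\to X$ be a chain map with $f^*[\varphi]=[\psi]$ in $W(Y)$. Then there is an isometry
\[
X\perp\Hyp(E)\cong Y\perp X'
\]
with $E$ contractible and $X'$ unimodular. If $f$ is a homotopy equivalence, then $X'$ is contractible.
\end{lem}

\begin{proof}
Write $\psi-f^*\varphi=(1+T)\delta h$. Let $a\colon Y\to E$ be the inclusion into the cone of the identity of $Y$. It is split in each degree, so $h$ extends to some $\widetilde h\in\B^{-1}(E,Y)$. Then $c=\delta\widetilde h$ is a chain map $Y\to E^*$ with $\ev(ay,cz)=(\delta h)(y,z)$. Hence
\[
(f,a,c)\colon Y\longrightarrow X\perp\Hyp(E)
\]
pulls the form back to $\psi$. Since $\psi$ is unimodular, this map is an isometry onto an orthogonal summand. The orthogonal complement $X'$ is a subcomplex because the form is closed. If $f$ is a homotopy equivalence, then so is $(f,a,c)$, and $X'$ is exact.
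\end{proof}

\subsection{The splitting theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(a) Let $Z=\mathbb F_\Omega$, formed with finite resolutions. Represent bases of the spaces $H^j_\mob(Z)$ and $H^j_\mob(Z^*)$ by maps from Koszul complexes. By \eqref{eq:subdivision} we may use a single $m$, and after coarse-graining we may take $m=1$. This gives
\[
f\colon Y=\bigoplus_jK[-j]^{\oplus t_j}\longrightarrow Z,\qquad g\colon\widetilde Y\longrightarrow Z^*,
\]
which identify the cohomology of $Y$ and of $\widetilde Y$ with the mobile classes. By naturality of $\kappa$, the map $g^*f\colon Y\to\widetilde Y^*$ represents the pairing $\beta$ on cohomology. By Proposition~\ref{prop:beta} it is a homotopy equivalence. Therefore $Z\simeq Y\oplus Z'$, where $Z'$ is the cone of $f$.

The complexes of duality pairs are exactly those with $H^i(Z)=0$ for $i<0$ and $H^i(Z^*)=0$ for $i\le0$. The pair is recovered from the cokernels of $Z^{-2}\to Z^{-1}$ and $(Z^*)^{-1}\to(Z^*)^0$. The vanishing conditions pass to $Z'$, and contractible complexes give trivial pairs. Homotopy equivalent bounded complexes become isomorphic after adding contractible ones, so we obtain the stated decomposition.

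Mobile classes are additive under direct sums. Counting dimensions shows that $Z'$ has none, so its pairings vanish by Theorem~\ref{thm:A}. If the defects are finite, all classes are mobile and $Z'$ is contractible.

(b) Let $(X,\varphi)$ be the complex of the pair. In the same way, after coarse-graining we obtain
\[
f\colon Y=\bigoplus_{j=1}^{d-1}H^j_\mob(X)\otimes_kK[-j]\longrightarrow X,
\]
and Proposition~\ref{prop:beta} shows that $f^*\varphi$ is Poincar\'e. Apply Lemma~\ref{lem:strict} to get $g\colon Y\to Y'$, and let $g'$ be a homotopy inverse of $g$. By Lemma~\ref{lem:contractible}, $(fg')^*[\varphi]=[\varphi']$. Lemma~\ref{lem:split} then gives $X\perp\Hyp(E)\cong Y'\perp X'$.

Both summands are exact in degrees $\le0$, so they define Lagrangian pairs. The first is mobile, and a dimension count shows that the second has no nonzero mobile class.
\end{proof}

\begin{exmp}\label{ex:composite}
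Suppose that $p^2$ divides $n$ for a prime $p$, and that $d\ge2$. Pair $M=R$ with the ideal
\[
N=\bigl(x_1-1,\ p^2,\ p(x_2-1),\dots,p(x_d-1)\bigr)
\]
by $\Omega(a,c)=\overline ac$. The element $p$ of $E^0(M)=R/N$ spans a submodule of order $p$. The quotient is $\mathbb F_p[x_2^{\pm1},\dots,x_d^{\pm1}]$, which has no nonzero finite submodule. So $E^0_\mob(M)$ is spanned by $p$, and it is not a direct summand of $R/N$ even as an abelian group. The pair is therefore not equivalent to the sum of a pair with finite defects and a pair whose pairings vanish.
\end{exmp}

\section{Quadratic forms and classification}\label{sec:quadratic}

\subsection{Forms on Koszul complexes}

Coarse-graining and then pulling back along \eqref{eq:subdivision} makes the complexes $\B(K_m[-i],K_m[-j])$, formed over $R_m$, into a direct system ordered by divisibility. Denote its limit by $\B_\infty(i,j)$. In the same way we define $W_\infty(Y)$ when $Y$ is a sum of shifted Koszul complexes.

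By \eqref{eq:subdivision}, the restriction map $\Ext^r_{R_m}(k,k)\to\Ext^r_{R_{mm'}}(k,k)$ is multiplication by $(m')^r$ in the Koszul bases. It is bijective for $r=0$, and it vanishes for $r>0$ if $n$ divides $m'$. Since $K_m^*\simeq k[-d]$, we have $H^r\B(K_m[-i],K_m[-j])\cong\Ext_{R_m}^{r+i+j-d}(k,k)$. Therefore
\begin{equation}\label{eq:Binfty}
H^r\B_\infty(i,j)\cong\begin{cases}k,&r=d-i-j,\\0,&\text{otherwise.}\end{cases}
\end{equation}
For $i+j=d$ and $r=0$, the map $\theta\mapsto\beta(e,\theta e)$ is such an isomorphism.

If $n$ is odd, then $(1+T)/2$ is a projection. So $W_\infty(K[-j])$ is the $T$-invariant part of $H^0\B_\infty(j,j)$, and it vanishes unless $2j=d$. For $n=2$ there are further forms.

\begin{prop}\label{prop:W}
Let $n=2$ and $j\ge1$. Then
\[
W_\infty(K[-j])\cong\begin{cases}\mathbb F_2,&2j\le d,\\0,&2j>d.\end{cases}
\]
If $2j=d$, then $1+T\colon H^0\B_\infty(j,j)\to W_\infty(K[-j])$ is an isomorphism.
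\end{prop}

\begin{proof}
Write $\B=\B_\infty(j,j)$. Let $\mathcal S=\ker(1+T)$ and $\mathcal N=(1+T)\B\subset\mathcal S$. We first compute $\mathcal S/\mathcal N$.

For a complex $Y$, the involution $T$ permutes the blocks $Y^a\times Y^b$, and only the blocks with $a=b$ contribute to the quotient. A hermitian matrix over $R_m$ is congruent modulo the image of $1+T$ to a unique diagonal matrix with entries in $\mathbb F_2$. So the contribution of $Y^a\times Y^a$ is $\Hom_{R_m}(Y^a,\mathbb F_2)$, through the map $\theta\mapsto(y\mapsto\theta(y,y)_0)$. For even $m'$, the subdivision \eqref{eq:subdivision} kills these functionals on all cells $e_J$ with $J\ne\emptyset$. Hence $\mathcal S/\mathcal N$ is concentrated in degree $-2j\le-2$, and
\begin{equation}\label{eq:NS}
H^r(\mathcal N)\cong H^r(\mathcal S)\qquad\text{for }r\ge0.
\end{equation}

Next we use the long exact sequence of $0\to\mathcal S\to\B\xrightarrow{1+T}\mathcal N\to0$. Put $c=d-2j$. By \eqref{eq:Binfty} and \eqref{eq:NS},
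\begin{equation}\label{eq:shift}
H^r(\mathcal N)\cong H^{r+1}(\mathcal S)\cong H^{r+1}(\mathcal N)\qquad\text{for }r\ge0,\quad r\notin\{c-1,c\}.
\end{equation}
Since $\B$ is bounded, $H^r(\mathcal N)=0$ whenever $r\geq0$ and $r>c$. This settles the case $c<0$. For $c\ge0$ we are left with the exact sequence
\[
0\to H^{c-1}(\mathcal N)\to H^c(\mathcal S)\to H^c(\B)\to H^c(\mathcal N)\to0,
\]
in which $H^c(\B)=\mathbb F_2$ and $H^c(\mathcal S)\cong H^c(\mathcal N)$. These last two groups cannot both vanish, by exactness at $H^c(\B)$. So $H^c(\B)\to H^c(\mathcal N)$ is an isomorphism, which proves the case $c=0$. It also follows that $H^{c-1}(\mathcal N)\cong H^c(\mathcal S)\cong\mathbb F_2$. For $c\ge1$, \eqref{eq:shift} now gives $H^0(\mathcal N)\cong\mathbb F_2$.
\end{proof}

\subsection{Refinements below the middle degree}

\begin{lem}\label{lem:representatives}
If $X$ has finite cohomology, then $f\mapsto f_*e$ is an isomorphism from the direct limit of the groups of homotopy classes of $R_m$-linear maps $K_m[-j]\to X$ to $H^j(X)$.
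\end{lem}

\begin{proof}
The source is $\varinjlim_m\Ext^j_{R_m}(k,X)$, and both sides are cohomological functors on the derived category. By truncation and the five lemma, we may replace $X$ by a finite module. After coarse-graining, this module is a sum of copies of $k$. The claim then follows from the computation of the restriction maps above.
\end{proof}

Let $(X,\varphi)$ be the complex of a mobile Lagrangian pair. For $v\in V_j$, let $f_v$ be the map given by Lemma~\ref{lem:representatives}.

\begin{defn}
For $n=2$ and $1\le j\le d/2$, put $s_j(v)=[f_v^*\varphi]\in W_\infty(K[-j])=\mathbb F_2$.
\end{defn}

This is well defined by Lemma~\ref{lem:contractible}. It is unchanged by coarse-graining and by adding contractible orthogonal summands, so it is an invariant of the equivalence class. We have
\[
s_j(v+w)-s_j(v)-s_j(w)=\bigl[(1+T)\varphi(f_v\,\cdot\,,f_w\,\cdot\,)\bigr].
\]
If $2j<d$, the class of $\varphi(f_v\,\cdot\,,f_w\,\cdot\,)$ vanishes by \eqref{eq:Binfty}, so $s_j$ is linear.

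\begin{prop}\label{prop:q}
If $n=2$ and $2j=d$, then $s_j(\kappa u)=q^L(u)$.
\end{prop}

\begin{proof}
We recall the definition in \cite[\S4.4]{RY}. A class $u$ is represented by a cochain $\alpha\in C^{j-1}(\Sigma;\mathcal R)\otimes P$ whose coboundary is $L$-valued, and $q^L(u)=\langle\Gamma,\Xi(\alpha)\rangle_0$. Here $\Gamma$ is a fixed chain, and $\Xi(\alpha)$ is built from values of $\Omega$ on the components of $\alpha$. The polarization of $q^L$ is $b^L$.

Put $Y=K[-j]$ and $f=f_{\kappa u}$. Then $u=f_*u_0$ with $u_0=\kappa^{-1}e$. By Proposition~\ref{prop:W}, after coarse-graining we have $f^*\varphi=(1+T)\theta$ for a closed $\theta$ with $\beta(e,\theta e)=s_j(\kappa u)$. The chain map $g=(1,\theta)\colon Y\to\Hyp(Y)$ therefore pulls back the same form as $f$.

Represent $u_0$ by a $Y^0$-valued cochain $\alpha$ whose coboundary takes values in $\partial Y^{-1}$. Then $\Xi(f\alpha)=\Xi(g\alpha)$, so $q^L(u)$ equals the value of $q^L$ at $u_0+\theta_*u_0$ for the Lagrangian pair of $\Hyp(Y)$. The form vanishes on each of $Y$ and $Y^*$, so $q^L$ vanishes at $u_0$ and at $\theta_*u_0$. By \eqref{eq:bL},
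\[
q^L(u)=b^L(u_0,\theta_*u_0)=\beta(e,\theta e)=s_j(\kappa u).\qedhere
\]
\end{proof}

\subsection{Classification of mobile pairs}\label{sec:classification}

\begin{proof}[Proof of Theorem~\ref{thm:C} (a)]
Choose bases of the spaces $V_j$ for $j\le d/2$, and take the $\beta$-dual bases for $j>d/2$. After coarse-graining, the maps $f_v$ for the basis vectors combine to a homotopy equivalence
\[
f\colon Y=\bigoplus_jV_j\otimes_kK[-j]\longrightarrow X.
\]
By \eqref{eq:blocks}, the class $[f^*\varphi]\in W_\infty(Y)$ has one component for each basis vector and one for each unordered pair of distinct basis vectors. We read them off from \eqref{eq:Binfty} and Propositions~\ref{prop:W} and~\ref{prop:q}.
\begin{itemize}
\item The component of a pair $v,w$ is $\beta(v,w)$ if their degrees add up to $d$. Otherwise it lies in the zero group.
\item For $n=2$, the component of $v\in V_j$ is $s_j(v)$ if $2j\le d$. Otherwise it lies in the zero group.
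\item For odd $n$, the component of $v\in V_j$ is $\beta(v,v)$ if $2j=d$. Otherwise it lies in the zero group.
\end{itemize}
By \eqref{eq:bL}, the class $[f^*\varphi]$ is thus determined by the data in the theorem.

Suppose that $X_1$ and $X_2$ have isomorphic data. Using corresponding bases, we obtain $f_1^*[\varphi_1]=f_2^*[\varphi_2]$ in $W_\infty(Y)$, and hence in $W(Y)$ after a further coarse-graining. Compose $f_2$ with a homotopy inverse of $f_1$. The resulting homotopy equivalence $X_1\to X_2$ satisfies the hypothesis of Lemma~\ref{lem:split}. By that lemma and Lemma~\ref{lem:contractible}, the two pairs are equivalent.

Conversely, the components of a class in $W_\infty(Y)$ can be prescribed independently. If the resulting $\beta$ is nondegenerate, a representative over some $R_m\cong R$ is a Poincar\'e form. Lemma~\ref{lem:strict} turns it into a mobile Lagrangian pair with these invariants. This realizes all data when $n=2$ or $d$ is odd.

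If $n$ is odd and $d$ is even, let $\tau=\pm1$ be the action of $T$ on $H^0\B_\infty(d/2,d/2)$. The construction realizes exactly the nondegenerate $\tau$-symmetric middle forms. By \cite[Theorem~C]{RY} these forms are $\chi$-symmetric, so $\tau=\chi$.
\end{proof}

The toric code $\TC_j$ is the Lagrangian pair of $\Hyp(K[-j])$. For $j<d/2$ it has $V_j=k$, with $s_j=0$ if $n=2$. For $j=d/2$ its middle form is a hyperbolic plane.

For $n=2$ and $j<d/2$, choose a form $\varphi_j$ on $K[-j]$ that represents the nonzero class of Proposition~\ref{prop:W}. Such a form exists over some $R_m$, and hence over $R\cong R_m$. The \emph{twisted toric code} $\TC_j'$ is the Lagrangian pair of $K[-j]\oplus K[-j]^*$ with the form $\varphi_j+(1+T)\ev$. This form is unimodular because it is block triangular. Its degree-zero part has a Lagrangian direct summand, so it is hyperbolic by the argument in Lemma~\ref{lem:contractible}. For $d=3$, $\TC_1'$ is the only mobile class besides $\TC_1$ with $\dim V_1=1$. It is the analogue of the toric code with a fermionic particle \cite{LevinWen}.

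\begin{proof}[Proof of Theorem~\ref{thm:C} (b)]
The middle form is hyperbolic by Proposition~\ref{prop:witt} below. A linear functional on a finite-dimensional vector space is determined up to isomorphism by the dimension and by whether it vanishes. So the pair has the same data as a sum of the stated kind, and part (a) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
If $d$ is odd, there is no middle form, so the mobile summand in Theorem~\ref{thm:B} is equivalent to a stack of ordinary and twisted toric codes by Theorem~\ref{thm:C}~(a). If the code is mobile, we use Theorem~\ref{thm:C}~(b) instead. In both cases, after coarse-graining and adding ancillas, there is an isometry $U$ from the code to the sum of such a stack and a pair $(P',L')$ with no nonzero mobile class. In the mobile case this pair is trivial.

The module $P'$ is stably hyperbolic. After adding more ancillas, we may therefore regard $U$ as an automorphism of a standard Pauli module, that is, as a Clifford QCA. We now use the doubling trick of \cite{ANW}. If $S$ swaps two copies of the system, then
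\[
U\oplus U^{-1}=(U\oplus1)\,S\,(U\oplus1)^{-1}\,S.
\]
Both $S$ and its conjugate are products of commuting Clifford gates of bounded range, so $U\oplus U^{-1}$ is a finite-depth circuit. Apply it to the code together with a product state. The result consists of the stack, the pair $(P',L')$, and the image of the product state under $U^{-1}$. The last of these has no defects.
\end{proof}

\appendix

\section{The Witt class of the middle form}\label{app:witt}

Let $n$ be prime and $d$ even. The following statement is closely related to the $L$-theoretic classifications in \cite{Haah25,YY}. We deduce it from two results of Ranicki on the quadratic $L$-groups.

\begin{enumerate}[(i)]
\item For a Laurent polynomial ring $A$ over $k$, we have $L_r(A[x^{\pm1}])=L_r(A)\oplus L_{r-1}(A)$. The first summand is included by extension of scalars, and the second by the product with the symmetric Poincar\'e complex of the circle \cite{Ran73,Ran86}. No decorations are needed, because projective modules are free.
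\item An even-dimensional quadratic Poincar\'e complex represents the same class as its instant surgery obstruction \cite[Proposition~4.3]{Ran80}. This is a unimodular quadratic form. Its symmetrization is the form $(P,h)$ obtained by applying Lemma~\ref{lem:strict} to the symmetrized complex.
\end{enumerate}

\begin{prop}\label{prop:witt}
If $(P,L)$ is mobile and $P$ is hyperbolic, then the middle form is hyperbolic.
\end{prop}

\begin{proof}
Put $r=1-\varepsilon$. The Witt group of middle forms is the finite group $L_{r-d}(k)$. Let $\mathcal W$ be the direct limit, under coarse-graining, of the Witt groups of unimodular $\varepsilon$-hermitian forms over $R_m$ that lie in the image of $1+T$.

The toric codes $\TC_j$ and $\TC_j'$ have hyperbolic $P$. By Theorem~\ref{thm:C}~(a), the class of $P$ in $\mathcal W$ therefore depends only on the Witt class of the middle form. This defines a homomorphism $w\colon L_{r-d}(k)\to\mathcal W$, and we must show that $w$ is injective. It suffices to find $|L_{r-d}(k)|$ distinct elements in its image.

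By (i), the product with the symmetric Poincar\'e complex of the $d$-torus is an injection $\iota\colon L_{r-d}(k)\to L_r(R)$ whose image meets $L_r(k)$ trivially. It commutes with coarse-graining, because the corresponding cover of the torus is again a torus. The class $\iota(V)$ is represented on the complex $V\otimes_kK[-d/2]$. By (ii), its symmetrization is the module $P$ of a mobile Lagrangian pair, and so it lies in the image of $w$.

It remains to show that $V$ is Witt-trivial whenever this symmetrization vanishes in $\mathcal W$. For odd $n$, symmetrization is an isomorphism and the claim is clear. Let $n=2$. Every quadratic refinement of a hyperbolic form differs from the standard one by a hermitian matrix modulo the image of $1+T$. As in Proposition~\ref{prop:W}, this difference is represented by a diagonal matrix with entries in $\mathbb F_2$. So after coarse-graining, $\iota(V)$ lies in $L_r(k)$. Hence $\iota(V)=0$, and $V$ is Witt-trivial.
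\end{proof}

\end{document}
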